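# The number of circulating photons needed for quantum-limited optomechanical position detection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Intracavity squeezing lowers the number of circulating photons with which an optomechanical detector reaches the Standard Quantum Limit. We determine how far this number can be lowered by any means, without linearizing the radiation-pressure interaction. For a high-$Q$ resonator with linewidth $\Gamma$, single-photon coupling $g_0$ and large thermal occupation, quantum-limited detection over a bandwidth $B$ costs $g_0^{-1}[\Gamma B(1+B^2/3\Gamma^2)/32]^{1/2}$ photons. The bound covers nonlinear, non-Gaussian and adaptive detectors, and its constant is optimal. If excess noise is tolerated, we find the minimal cost to within 3.3%. Two lossless coupled cavities with internal squeezing attain the $1/g_0$ scaling, at a cost independent of the mechanical frequency.

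---

A continuous measurement of both quadratures of a mechanical resonator adds at least half a phonon of noise. This is the Standard Quantum Limit (SQL) [1,2]. Whether a device can reach it often depends on how many circulating photons it tolerates. Peano, Schwefel, Marquardt and Marquardt showed that a parametric amplifier inside the cavity reduces this number [3]. Their scheme reaches the SQL at the mechanical frequency $\Omega$ with

$$
\bar n_s=\frac{\Gamma\kappa}{16g_0^2}\left[(1-\sigma)^2+\frac{4\Omega^2}{\kappa^2}\right],\qquad \bar n_p=\frac{\sigma^2\kappa^2}{4\nu^2} \tag{1}
$$

signal and pump photons. Here $\kappa$ is the optical linewidth, $\nu$ the single-photon optical nonlinearity and $\sigma<1$ the pump parameter. At weak coupling the total grows as $g_0^{-2}$, or as $(\Omega/g_0)^{4/3}$ if $\kappa$ is also optimized. Internal squeezing has since been demonstrated [4,5], extended to coupled cavities [6,7], and shown to approach the sensitivity limits set by optical loss [8–10].

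These results do not say how few photons suffice. The loss limits [8,11,12] vanish with the loss. The quantum Cramér-Rao bound [13,14] constrains the fluctuations of the photon number, which can be arbitrarily large at fixed mean. Heisenberg limits are known with a sharp constant for a static parameter [15]. For classical waveforms they are known up to constant factors, at fixed photon flux [16] or fixed number of spins [17]. They do not include the backaction on a quantum resonator.

In this letter, we find the minimal circulating photon number, including its numerical constant. We prove a lower bound for all stationary detectors and construct a detector that attains it. We then show that a modification of the scheme of Ref. [3] comes within a small factor of the bound.

We keep the mechanical model of Ref. [3] and leave the optics unspecified. In the interaction picture of the resonator and its bath,

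$$
\hat H(t)=\hat H_D(t)-\hbar g_0\,\hat a^\dagger\hat a\left[\hat b_0(t)e^{-i\Omega t}+{\rm h.c.}\right],\qquad
\hat b_0(t)=\sqrt\Gamma\int_{-\infty}^t\!dt'\,e^{-\Gamma(t-t')/2}\,\hat b_{\rm in}(t'). \tag{2}
$$

The input field $\hat b_{\rm in}$ is thermal with occupation $n_{\rm th}$. At an offset $\delta$ from the resonance, $\hat b_0[\delta]=\sqrt\Gamma\chi\,\hat b_{\rm in}[\delta]$ with $\chi=(\Gamma/2-i\delta)^{-1}$.

The Hamiltonian $\hat H_D$ acts on the signal mode $\hat a$ and on any number of other systems, all initially uncorrelated with the mechanical bath. It can describe nonlinear media, injected nonclassical light, losses, measurements and feedback. A classical feedback force on the resonator is included too, since it only shifts the cavity frequency by a known amount. We assume stationary operation. The cost is $\bar n=\langle\hat a^\dagger\hat a\rangle$, which counts the photons due to squeezing as well as the carrier.

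The detector produces a classical record. We subtract its mean and divide its Fourier component at $\Omega+\delta$ by the small-signal gain at the operating temperature. This gives an estimate $\hat y[\delta]$ of $\hat b_{\rm in}[\delta]$ with unit gain. We write its spectral density as $n_{\rm th}+1+\varepsilon(\delta)$, so that any nonlinear distortion counts as noise. In displacement units, the added noise of a high-$Q$ resonator is then

$$
\bar S_{xx}^{\rm add}(\Omega+\delta)=[1+2\varepsilon(\delta)]\,x_{\rm ZPF}^2\,{\rm Re}\,\chi(\delta).
$$

The SQL is $\varepsilon(\delta)=0$, which gives $\hbar/m\Omega\Gamma$ on resonance. We characterize the band $|\delta|\le B/2$ by the average excess noise

$$
\varepsilon=\frac1{W^2}\int_{-B/2}^{B/2}\frac{d\delta}{2\pi}\,w(\delta)\,\varepsilon(\delta),\qquad
w=\frac{\delta^2+\Gamma^2/4}{\Gamma},\qquad W^2=\int_{-B/2}^{B/2}\frac{d\delta}{2\pi}\,w. \tag{3}
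$$

A lower bound in terms of this average also applies when $\varepsilon(\delta)\le\varepsilon$ is required at every frequency in the band.

Our main result is that every such detector obeys

$$
\bar n\ \ge\ \bar n_0\left[\xi\,v(\varepsilon)-\tfrac32\,n_{\rm th}^{-2/7}\right], \tag{4}
$$

where $v(\varepsilon)=\sqrt{1+\varepsilon}-\sqrt\varepsilon$, $\ \xi=\max\{0.967,\,1-2\sqrt\varepsilon\}$, and

$$
\boxed{\ \bar n_0=\frac{\sqrt\pi\,W}{2g_0}=\frac1{g_0}\sqrt{\frac{\Gamma B}{32}\left(1+\frac{B^2}{3\Gamma^2}\right)}\ } \tag{5}
$$

The proof, in Appendix A, uses the full interaction (2). Conversely, Appendix B constructs detectors whose excess noise tends to any given $\varepsilon\ge0$ while $\bar n\to v(\varepsilon)\bar n_0$. This construction holds at any temperature in the high-$Q$ limit, by which we mean $\Omega\to\infty$ at fixed $\Gamma$, $B$, $g_0$ and $n_{\rm th}$.

Thus, for a high-$Q$ resonator with $n_{\rm th}\to\infty$, **the minimal photon number at the SQL is exactly $\bar n_0$**. With excess noise, it lies between $0.967\,v\bar n_0$ and $v\bar n_0$. Covering the mechanical line, $B=\Gamma$, at the SQL takes $\Gamma/(\sqrt{24}\,g_0)$ photons.

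The thermal correction in Eq. (4) is below $0.02\,\bar n_0$ for a 1 MHz resonator at room temperature. The scaling persists at every nonzero temperature: for $\varepsilon=0$ we also prove

$$
\bar n\ge\frac{1-\mu}{\sqrt{10}}\,\bar n_0,\qquad \mu=\sqrt{n_{\rm th}+1}-\sqrt{n_{\rm th}}. \tag{6}
$$

The physical origin of the bound is simple. A measurement at the SQL must give the resonator a random kick in phase space. Each photon moves the mechanical amplitude at speed $g_0$, whatever the state of the light. The mean photon number therefore limits the mean length of the kick, even though it does not limit its variance.

The optimal detector needs highly nonlinear control, so we now ask what intracavity squeezing can achieve. We move the nonlinear medium and the port to a second cavity $\hat d$, and couple it to $\hat a$ at the rate $\Omega$. In the frame of the seed laser,

$$
\hat H_D=i\hbar\Omega(\hat a^\dagger\hat d-\hat d^\dagger\hat a)+\frac{i\hbar\sigma\kappa}{4}(\hat d^{\dagger2}-\hat d^2), \tag{7}
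$$

with $\hat d$ decaying into the port at rate $\kappa$. The seed gives $\langle\hat a\rangle=\alpha$ and $\langle\hat d\rangle=0$, and the output phase quadrature is measured. As in the ideal model of Ref. [3], we first neglect absorption and pump depletion. This topology is known from gravitational-wave interferometry [6,7,18]. Here we operate it where the squeezing supplies as many photons as the seed.

In that regime the usual argument for linearization fails, because the fluctuations $\tilde a=\hat a-\alpha$ are not small. However, the hopping makes them evolve as $\tilde a\cos\Omega t+\hat d\sin\Omega t$. Hence $\tilde a^\dagger\tilde a$ contains only the frequencies $0$ and $\pm2\Omega$, and its product with the displacement has no resonant part. In the rotating-wave approximation, that is for $\Omega\to\infty$ at fixed other parameters, the cubic interaction drops out for any ratio of fluctuations to carrier.

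The imprecision and force noise then satisfy (Appendix C)

$$
\bar S_{xx}^{\rm imp}=\frac{\gamma^2+\delta^2}{\kappa\alpha^2G^2},\qquad \bar S_{xx}^{\rm imp}\bar S_{FF}=\frac{\hbar^2}4,\qquad \gamma=\frac{(1-\sigma)\kappa}{4}, \tag{8}
$$

with $G=g_0/x_{\rm ZPF}$. The SQL is reached on resonance for

$$
\alpha^2=\frac{\Gamma\gamma^2}{\kappa g_0^2}. \tag{9}
$$

At equal $\kappa$, this is smaller than $\bar n_s$ in Eq. (1) by at least $(\Omega/2\gamma)^2$. For $2\gamma=\Gamma$ that factor is the squared mechanical quality factor. The saving arises because the amplified intensity fluctuations are now concentrated at the mechanical resonance.

The squeezing adds at most $\kappa/16\gamma$ photons to each cavity. We balance them against the carrier by choosing $\kappa=4\gamma\sqrt{\Gamma\gamma}/g_0$. To leading order at weak coupling,

$$
\bar n=\frac{\sqrt{\Gamma\gamma}}{2g_0}. \tag{10}
$$

This is the scaling of Eq. (5). For $\gamma\ll\Gamma$ and $B=2\gamma$, the device has $\varepsilon=0.030$, and Eq. (10) is less than 2.5 times the high-temperature bound. With frequency-dependent squeezing and readout, the same two cavities need only $\sqrt{8/\pi}\,v\bar n_0\simeq1.6\,v\bar n_0$ photons in the signal mode, for any $B$ and $\varepsilon$.

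Reference [3] also counts the pump photons. With a single amplifier they number at most $(4\gamma\bar n/\nu)^2$, which is negligible only for $\nu\gg\gamma\sqrt{\bar n}$. This condition can be removed by sharing the gain with $L\le\log_4(\sqrt{\Gamma\gamma}/g_0)$ further stages. The photons in all cavities and all pump modes then add up to

$$
\bar n_{\rm tot}\le\frac{\sqrt{\Gamma\gamma}}{g_0}+\frac{\gamma^2}{\nu^2}(L^3+36), \tag{11}
$$

apart from a term that vanishes as $g_0\to0$. The $1/g_0$ law thus also holds for the figure of merit of Ref. [3], at any fixed $\nu$, with the high-$Q$ limit taken first.

Next we include absorption at a rate $\kappa_{\rm abs}$ in both cavities of Eq. (7). The bound (4) is unaffected, but the device acquires an excess noise

$$
\varepsilon(\delta=0)\le\frac{\Gamma\kappa_{\rm abs}}{8g_0^2\alpha^2}+\frac{\kappa_{\rm abs}}{2\kappa}. \tag{12}
$$

The first term corresponds to twice the known imprecision floor $\kappa_{\rm abs}/4G^2\bar n$ [8,11], evaluated at $\bar n=\alpha^2$. The operating point (10) stays close to the SQL if $\kappa_{\rm abs}\ll g_0\sqrt{\gamma/\Gamma}$. This is a severe requirement, and the microdisks considered in Ref. [3] do not meet it. For them, absorption sets the photon number. We have not determined the exact minimum at finite $\kappa_{\rm abs}$ or finite $\Omega$. We also count only circulating photons, and the incident seed flux $\alpha^2\Omega^2/\kappa$ need not be small.

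In conclusion, Eq. (5) gives the photon cost of quantum-limited position detection for a thermally occupied high-$Q$ resonator. No optical nonlinearity, input state or feedback can lower it, and intracavity squeezing can approach it within a small factor. Equivalently, $\bar n$ photons can monitor a mechanical line at the SQL up to a width $\Gamma=\sqrt{24}\,g_0\bar n$.

## Appendix A: Derivation of the lower bound

We follow a quantity that starts small, must end large, and grows no faster than the mean photon number allows. This strategy is that of adversary bounds on expected query numbers [19], and is related to the Fourier argument of Ref. [15]. The quantity used here is adapted to the two noncommuting mechanical quadratures.

We purify the bath with a reference field $\hat r(t)$ that takes no part in the dynamics. For a mode function $f$, let $\hat b_f=\int f^*\hat b_{\rm in}\,dt$, $\ \hat r_f=\int f\hat r\,dt$ and $\|f\|^2=\int|f|^2dt$. Bath and reference start in a two-mode squeezed vacuum, so the initial state obeys

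$$
\hat r_f|\Psi\rangle=\theta\,\hat b_f^\dagger|\Psi\rangle,\qquad \hat b_f|\Psi\rangle=\theta\,\hat r_f^\dagger|\Psi\rangle,\qquad\theta^2=\frac{n_{\rm th}}{n_{\rm th}+1}. \tag{A1}
$$

We take $n_{\rm th}>0$ throughout.

### 1. The excess noise as an occupation number

Let $f$ be normalized, with spectrum inside the band. The Heisenberg operator $\hat y_f=\int f^*\hat y\,dt$ is a function of the classical record. It therefore commutes with $\hat y_f^\dagger$ and with the reference field. By the definitions of noise and gain,

$$
\langle\hat y_f\hat y_f^\dagger\rangle=n_{\rm th}+1+\varepsilon_f,\qquad\langle[\hat y_f,\hat b_f^\dagger]\rangle=1,\qquad \varepsilon_f=\int\frac{d\delta}{2\pi}|f[\delta]|^2\varepsilon(\delta).
$$

The commutator is $\partial\langle\hat y_f\rangle/\partial\beta$ under the displacement $\hat b_f\to\hat b_f+\beta$. By Eq. (A1) it equals $(\theta^{-1}-\theta)\langle\hat y_f\hat r_f\rangle$. Hence $\langle\hat y_f\hat r_f\rangle=\theta(n_{\rm th}+1)$.

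Now define $\hat\Lambda=\hat r_f-\theta\hat y_f^\dagger$. It obeys $[\hat\Lambda,\hat\Lambda^\dagger]=1$ and

$$
\langle\hat\Lambda^\dagger\hat\Lambda\rangle=n_{\rm th}-2\theta^2(n_{\rm th}+1)+\theta^2(n_{\rm th}+1+\varepsilon_f)=\theta^2\varepsilon_f. \tag{A2}
$$

Since $f$ is arbitrary, $\varepsilon(\delta)\ge0$ even for a nonlinear detector. At the SQL, the mode $\hat\Lambda$ is in its vacuum.

### 2. Growth of the radiation-pressure kick

Choose a window $h(t)\ge0$ with $\int h\,dt=1$, and set $u=(\dot h+\Gamma h/2)/\sqrt\Gamma$. Then $|u[\delta]|^2=w|h[\delta]|^2$, and Eq. (2) gives $[\hat b_u,\hat b_0^\dagger(t)]=h(t)$.

The operator $\hat K=\hat b_u-\hat r_u^\dagger$ commutes with its adjoint, so it has a probability distribution in the complex plane. Initially this distribution is a circular Gaussian with $\langle|\hat K|^2\rangle=\mu^2\|u\|^2$. Its mean modulus is $\sqrt\pi\mu\|u\|/2$.

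Since $\hat K$ commutes with $\hat H_D$, its exact Heisenberg equation is

$$
\frac{d\hat K}{dt}=ig_0\,h(t)\,e^{i\Omega t}\,\hat a^\dagger\hat a.
$$

The right-hand side commutes with $\hat K$ and $\hat K^\dagger$ at equal times. The ordinary triangle inequality therefore applies, and gives $d\langle|\hat K|\rangle/dt\le g_0h(t)\bar n$. Integrating,

$$
\langle|\hat K(\infty)|\rangle\le g_0\bar n+\frac{\sqrt\pi}2\mu\|u\|. \tag{A3}
$$

Let $u_B$ be the projection of $u$ onto the band. It is real. Take $f=u_B/\|u_B\|$ and $\hat P=\hat K(\infty)/\|u_B\|$. At the final time the record is an observable of the detector, while $\hat K$ is an observable of bath and reference, so the two commute. With $[\hat r_f,\hat r_u^\dagger]=\|u_B\|$ we obtain

$$
[\hat P,\hat P^\dagger]=0,\qquad[\hat\Lambda,\hat P]=-1,\qquad[\hat\Lambda,\hat P^\dagger]=0. \tag{A4}
$$

### 3. An uncertainty relation for the mean kick

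We show that Eq. (A4) and $\langle\hat\Lambda^\dagger\hat\Lambda\rangle\le\eta$ imply

$$
\langle|\hat P|\rangle\ge\frac{\sqrt\pi}2\,\xi_1(\eta)\,v(\eta),\qquad
\xi_1(\eta)=\max\left\{\sqrt{\frac8{\pi e}},\ 1-\eta-2\sqrt{\frac\eta\pi}\right\}. \tag{A5}
$$

The operators $\hat\Lambda$ and $\hat P+\hat\Lambda^\dagger$ are two independent bosonic modes. Up to spectator degrees of freedom, we may therefore represent $\hat P=z=\varrho e^{i\phi}$ and $\hat\Lambda=-(\partial_z+z^*/2)$ on wave functions in the plane. This is the Landau problem. On functions $R(\varrho)e^{-im\phi}$,

$$
\hat\Lambda^\dagger\hat\Lambda=\tfrac14\left[-\partial_\varrho^2-\varrho^{-1}\partial_\varrho+(m/\varrho-\varrho)^2\right]-\tfrac12.
$$

Its zero modes are $R_m=\varrho^me^{-\varrho^2/2}$ with $m\ge0$.

*Small $\eta$.* Within the zero modes, $\varrho$ is diagonal in $m$, with values $(m+\frac12)!/m!\ge\sqrt\pi/2$. Split the purified state into its projection $\psi_0$ onto the zero modes and a remainder $\psi_\perp$. Then $\|\psi_\perp\|^2\le\eta$. The component of $\varrho\psi_0$ outside the zero modes has norm at most

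$$
\|\hat\Lambda\varrho\psi_0\|=\|(\partial_z\varrho)\psi_0\|\le\tfrac12.
$$

Dropping $\langle\psi_\perp|\varrho|\psi_\perp\rangle\ge0$, we find $\langle\varrho\rangle\ge\frac{\sqrt\pi}2(1-\eta)-\sqrt\eta$. As $v\le1$, this proves Eq. (A5) for the second entry of $\xi_1$.

*General $\eta$, radial states.* Take a pure state with $m=0$, and let $T=\langle-\nabla^2\rangle$. We have $T+\langle\varrho^2\rangle\le2+4\eta$, and the uncertainty relation gives $T\langle\varrho^2\rangle\ge1$. Together they imply $\sqrt T\le1/v(\eta)$.

We convert this into a bound on $\langle\varrho\rangle$ through entropies, as is done for phase estimation in Ref. [20]. In two dimensions the position and momentum entropies sum to at least $2\ln(\pi e)$ [21]. The momentum entropy is at most $\ln(\pi eT)$. The position entropy is at most $\ln(\pi e^2\langle\varrho\rangle^2/2)$, the value for a density proportional to $e^{-2\varrho/\langle\varrho\rangle}$. Thus

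$$
\langle\varrho\rangle\ge\sqrt{\frac{2}{eT}}\ge\sqrt{\frac2e}\;v(\eta). \tag{A6}
$$

*General $\eta$, all states.* The function $v$ is convex and decreasing. Equation (A6) is therefore equivalent to its family of tangent inequalities, which are lower bounds on $\langle\hat\Lambda^\dagger\hat\Lambda+\lambda\varrho\rangle$ with $\lambda>0$. It extends to all states if the ground state of this operator has $m=0$. Such results are known [22], and we include the short argument.

Negative $m$ gives a larger potential than $|m|$. For real $m>0$, write the normalized positive ground state as $q(\varrho)R_m$, with energy $E_m$. It obeys

$$
(\varrho R_m^2q')'=4(\lambda\varrho-E_m)\,\varrho R_m^2\,q.
$$

The right-hand side changes sign once, from negative to positive, and $\varrho R_m^2q'$ vanishes at both ends. Hence $q'\le0$. The Hellmann-Feynman theorem gives

$$
\frac{dE_m}{dm}=\frac12\int q^2R_m^2\left(\frac m\varrho-\varrho\right)d\varrho=\frac14\int q^2(R_m^2)'\,d\varrho=-\frac12\int qq'R_m^2\,d\varrho\ge0.
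$$

Also, $(m/\varrho-\varrho)^2\ge\varrho^2-2m$ implies $E_m\ge E_0-m/2$. Letting $m\to0$ here and using the monotonicity, we get $E_m\ge E_0$ for all $m$. This completes the proof of Eq. (A5).

### 4. Choice of the window

Equations (A2), (A3) and (A5) give, for every window,

$$
g_0\bar n\ge\frac{\sqrt\pi}2\Big[\xi_1(\varepsilon_f)\,v(\varepsilon_f)\,\|u_B\|-\mu\|u\|\Big]. \tag{A7}
$$

Equation (4) is trivial for $n_{\rm th}<1$. Otherwise take a Gaussian window with $|h[\delta]|^2=e^{-s^2\delta^2/B^2}$ and $s=\frac32n_{\rm th}^{-1/7}\le\frac32$.

Inside the band $e^{-s^2/4}\le|h[\delta]|^2\le1$. Therefore $\|u_B\|\ge e^{-s^2/8}W$ and $\varepsilon_f\le e^{s^2/4}\varepsilon\le2\varepsilon$. Since $v(c\varepsilon)\ge v(\varepsilon)/\sqrt c$ for $c\ge1$, we have $v(\varepsilon_f)\ge e^{-s^2/8}v(\varepsilon)$. Moreover, $\xi_1(\varepsilon_f)\ge\xi_1(2\varepsilon)\ge\xi$.

The constant and quadratic parts of $w$ contribute to $\|u\|^2$ respectively $\sqrt\pi/s$ and $6\sqrt\pi/s^3$ times what they contribute to $W^2$. Hence $\|u\|^2\le6\sqrt\pi\,W^2/s^3$. Using $\mu\le1/(2\sqrt{n_{\rm th}})$,

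$$
\frac{\bar n}{\bar n_0}\ge\xi v(\varepsilon)-\frac{s^2}4-\frac{1.64}{s^{3/2}\sqrt{n_{\rm th}}}\ge\xi v(\varepsilon)-1.46\,n_{\rm th}^{-2/7}.
$$

This proves Eq. (4).

For Eq. (6), take $h[\delta]=\max\{0,1-2|\delta|/B\}$, whose Fourier transform is nonnegative. Then $u=u_B$. The two ratios above become $1/3$ and $1/10$, so $\|u\|^2\ge W^2/10$. Equation (A7) with $\varepsilon_f=0$ gives the result.

## Appendix B: Construction of a detector that attains the bound

We use a continuous Arthurs-Kelly measurement [23], with commuting pointer variables [24] and a variational readout [25]. The additional step is to deliver the required force with as few photons as possible.

### 1. Pointer and light pulses

Take two auxiliary vacuum fields with quadratures $\hat X_j(t),\hat Y_j(t)$, stored in a memory. Define $\hat X=(\hat X_1+i\hat X_2)/\sqrt2$ and likewise $\hat Y$. Both have spectral density $1/2$. All components of $\hat X$ and $\hat X^\dagger$ commute, $\hat X$ commutes with $\hat Y$, and $\hat X^\dagger$ is canonically conjugate to $\hat Y$. Let

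$$
\hat N[\delta]=k(\delta)\hat X[\delta],\qquad k^2=\frac{v(\varepsilon)^2}{g_0^2\,{\rm Re}\,\chi}=\frac{2v(\varepsilon)^2w}{g_0^2} \tag{B1}
$$

inside the band, with $k=0$ outside. Then $N(t)=|N|e^{i\varphi}$ is a circular Gaussian process with $\langle|N|^2\rangle=v^2W^2/g_0^2$. Its mean modulus is $v\bar n_0$.

For an integer $J\ge2$, we make the photon number equal to

$$
n(t)=|N|\sum_{|l|<J}c_l\,e^{il(\varphi-\Omega t)},\qquad c_l=\frac{J-|l|}{J-1}. \tag{B2}
$$

The sum is a multiple of the Fejér kernel, so $n(t)\ge0$. There is one short pulse per mechanical period, with area set by $|N|$ and timing set by $\varphi$.

To realize Eq. (B2), take $\hat H_D=\hbar\Delta(\hat a-\sqrt{n})^\dagger(\hat a-\sqrt n)$ in the adiabatic limit $\Delta\to\infty$. The field $\hat X$ is conserved. For each of its values the cavity follows the coherent state with real amplitude $\sqrt{n(t)}$, with no geometric phase. Thus $\hat a^\dagger\hat a$ in Eq. (2) is replaced by $n(t)$. The process is stationary because $\varphi$ is uniformly distributed, and

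$$
\bar n=\frac J{J-1}\,v(\varepsilon)\,\bar n_0. \tag{B3}
$$

### 2. Added noise

The Heisenberg equations can now be integrated exactly. The mechanical amplitude is $\hat b=\hat b_0+ig_0\chi*(ne^{i\Omega t})$, where $*$ denotes convolution in time. The pointer becomes

$$
\hat Y_{\rm out}=\hat Y+g_0k*\left[\frac{\partial n}{\partial N^*}\left(\hat be^{-i\Omega t}+{\rm h.c.}\right)\right],\qquad
\frac{\partial n}{\partial N^*}=\sum_lc_l\,\frac{1-l}2\,e^{i(l+1)\varphi-il\Omega t}.
$$

Write $\hat b=\hat b_0+ig_0\chi*\hat N+\hat b'$, where $\hat b'$ is the response to the harmonics $l\ne1$. Each of these has a finite spectral measure that is shifted away from resonance by a nonzero multiple of $\Omega$. By dominated convergence, the mean square of $\hat b'$ vanishes as $\Omega\to\infty$. Since $\partial n/\partial N^*$ is bounded, so does its contribution to the output.

The resonant term in the square bracket is $\hat b$, from $l=-1$. The term $l=1$ has zero coefficient. After $\hat b'$ is removed, each of the finitely many other terms is an $\Omega$-independent stationary process of finite variance times $e^{ij\Omega t}$, with $j\ne0$. Its spectral weight in the band therefore tends to zero. These terms do not change the gain, because $\varphi$ is uniform and independent of the signal.

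We measure $\hat Y_{\rm out}+g_0^2k^2({\rm Im}\,\chi)\hat X$. This field commutes with its adjoint because the coefficient of $\hat X$ is real. Dividing by $g_0k$ leaves

$$
\hat b_0+ig_0k\,({\rm Re}\,\chi)\hat X+\frac{\hat Y}{g_0k}.
$$

The last two terms have spectral density $({\rm Re}\,\chi)(v^2+v^{-2})/2$. To refer this to the input, we divide by $\Gamma|\chi|^2=2\,{\rm Re}\,\chi$. The result is $(v^2+v^{-2})/4=\frac12+\varepsilon$ throughout the band. Taking $\Delta$, then $\Omega$, then $J$ to infinity gives excess noise $\varepsilon$ with $\bar n\to v(\varepsilon)\bar n_0$.

## Appendix C: Technical details regarding the coupled cavities

### 1. Noise spectra and photon numbers

We drop the nonresonant cubic term, as explained in the main text. With $\gamma_\pm=(1\pm\sigma)\kappa/4$ and $\gamma=\gamma_-$, the quadratures of the fluctuations obey

$$
\begin{aligned}
\dot{\hat X}_a&=\Omega\hat X_d,&\dot{\hat X}_d&=-\Omega\hat X_a-2\gamma_-\hat X_d+\sqrt\kappa\,\hat X_{\rm in},\\
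\dot{\hat Y}_a&=\Omega\hat Y_d+\sqrt2\,\alpha G\hat x,\qquad&\dot{\hat Y}_d&=-\Omega\hat Y_a-2\gamma_+\hat Y_d+\sqrt\kappa\,\hat Y_{\rm in}.
\end{aligned}
$$

The force $\sqrt2\hbar G\alpha\hat X_a$ does not depend on $\hat x$. There is thus no dynamical backaction, and the system is stable for $0\le\sigma<1$. With $D_\pm=\Omega^2-\omega^2-2i\gamma_\pm\omega$ and $\hat Y_{\rm out}=\hat Y_{\rm in}-\sqrt\kappa\,\hat Y_d$,

$$
\hat X_a=\frac{\Omega\sqrt\kappa}{D_-}\hat X_{\rm in},\qquad
\hat Y_{\rm out}=\frac{D_-^*\hat Y_{\rm in}+\sqrt{2\kappa}\,\Omega\alpha G\hat x}{D_+}.
$$

Hence $\bar S_{xx}^{\rm imp}=|D_-|^2/4\kappa\Omega^2\alpha^2G^2=\hbar^2/4\bar S_{FF}$, with no cross-correlation. Near resonance this is Eq. (8). For the seed (9),

$$
\varepsilon(\delta)=\frac\zeta4\left(1+\frac{4\delta^2}{\Gamma^2}\right)+\frac1{4\zeta}-\frac12,\qquad\zeta=1+\frac{\delta^2}{\gamma^2}. \tag{C1}
$$

For $\gamma\ll\Gamma$ and $B=2\gamma$, the band average is $(\pi/4-2/3)/4\simeq0.030$. At high temperature, Eq. (4) then requires $\bar n\ge0.203\sqrt{\Gamma\gamma}/g_0$.

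In each cavity the optical noise gives $\langle\hat X^2\rangle=1/[2(1-\sigma)]$ and $\langle\hat Y^2\rangle=1/[2(1+\sigma)]$. This amounts to $\sigma^2/[2(1-\sigma^2)]\le\kappa/16\gamma$ photons.

The motional sidebands add at most $8\alpha^2g_0^2(n_{\rm th}+1)/\kappa^2$ photons per cavity. To see this, note that the resonant response of $\hat Y_a$ and $\hat Y_d$ to $\sqrt2\alpha G\hat x$ is at most $2/\kappa$, and that $\langle\hat x^2\rangle\le2(n_{\rm th}+1)x_{\rm ZPF}^2$. At fixed temperature this contribution vanishes as $g_0\to0$, both at the operating point (10) and in the cascade below.

### 2. Counting the pump photons

Let $\kappa_*=4\gamma\sqrt{\Gamma\gamma}/g_0$, and write $\kappa_*=4^L\kappa$ with $4\gamma\le\kappa<16\gamma$. We give the sensor the linewidth $\kappa$ and keep $\gamma$ fixed. Its input passes first through $L$ copies of the pair (7) without mechanical coupling. Each copy has $\sigma=1/3$ and port decay rate $6L\gamma$. The seed is added after the last copy.

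Each copy multiplies the amplitude noise by

$$
\mathcal G=\left|\frac{D_+}{D_-}\right|^2=\frac{4L^2\gamma^2+\delta^2}{L^2\gamma^2+\delta^2},\qquad 1\le\mathcal G\le4,
$$

and divides the phase noise by the same factor. On resonance, Eqs. (8) and (9) therefore hold with $\kappa_*$ in place of $\kappa$. In Eq. (C1), $\zeta$ is multiplied by $(4/\mathcal G)^L\le\exp(\delta^2/L\gamma^2)$, so the noise spectrum is unchanged as $L\to\infty$.

We count the photons in units of $\sqrt{\Gamma\gamma}/4g_0$. The carrier holds one unit. The fluctuations in each sensor cavity hold at most $\kappa_*/16\gamma$ photons, which is one unit. The $j$th copy holds at most $\frac34\,4^{j-1}$ photons, so all copies together hold at most $4^L/4$, again no more than one unit.

By Eq. (1), each copy needs $(L\gamma/\nu)^2$ pump photons, and the sensor needs fewer than $36\gamma^2/\nu^2$. Adding all contributions gives Eq. (11).

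### 3. Frequency-dependent squeezing

Set $\sigma=0$ at fixed $\kappa$, and write $\sqrt2\alpha\hat X_a=\hat Ne^{-i\Omega t}+{\rm h.c.}$ The resonant interaction is then that of Appendix B, with the sidebands of the input quadratures as the pointer.

We antisqueeze the input inside the band so that $\hat N$ has the spectrum prescribed by Eq. (B1), leave vacuum outside, and use the same variational readout. The excess noise is again $\varepsilon$. As $g_0\to0$,

$$
\bar n=\alpha^2+\tfrac12\langle\hat X_a^2\rangle+O(1)=\alpha^2+\frac{v^2W^2}{2\alpha^2g_0^2}+O(1).
$$

The minimum over $\alpha$ is $\sqrt2\,vW/g_0=\sqrt{8/\pi}\,v\bar n_0$ to leading order.

### 4. Absorption

In the rotating-wave approximation, each normal mode decays into the port at rate $\kappa/2$ and is absorbed at rate $\kappa_{\rm abs}$. With $\gamma=(1-\sigma)\kappa/4+\kappa_{\rm abs}/2$, the input-output relations give

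$$
\bar S_{xx}^{\rm imp}=\frac{(\gamma-\kappa_{\rm abs})^2+\delta^2+\kappa\kappa_{\rm abs}/2}{\kappa\alpha^2G^2},\qquad
\bar S_{FF}=\frac{\hbar^2G^2\alpha^2(\kappa+2\kappa_{\rm abs})}{4(\gamma^2+\delta^2)}.
$$

Inserting Eq. (9) and using $\kappa_{\rm abs}\le2\gamma$ yields Eq. (12).

## References

1. A. A. Clerk, M. H. Devoret, S. M. Girvin, F. Marquardt, and R. J. Schoelkopf, Rev. Mod. Phys. **82**, 1155 (2010).
2. M. Aspelmeyer, T. J. Kippenberg, and F. Marquardt, Rev. Mod. Phys. **86**, 1391 (2014).
3. V. Peano, H. G. L. Schwefel, Ch. Marquardt, and F. Marquardt, Phys. Rev. Lett. **115**, 243603 (2015).
4. M. Korobko, L. Kleybolte, S. Ast, H. Miao, Y. Chen, and R. Schnabel, Phys. Rev. Lett. **118**, 143601 (2017).
5. M. Korobko, J. Südbeck, S. Steinlechner, and R. Schnabel, arXiv:2303.09983.
6. M. Korobko, Y. Ma, Y. Chen, and R. Schnabel, Light Sci. Appl. **8**, 118 (2019).
7. V. B. Adya *et al.*, Class. Quantum Grav. **37**, 07LT02 (2020).
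8. H. Miao, N. D. Smith, and M. Evans, Phys. Rev. X **9**, 011053 (2019).
9. M. Korobko, J. Südbeck, S. Steinlechner, and R. Schnabel, arXiv:2307.09130.
10. S. M. Vermeulen, U. S. Koca, and L. McCuller, arXiv:2605.16512.
11. R. Demkowicz-Dobrzański, J. Czajkowski, and P. Sekatski, Phys. Rev. X **7**, 041009 (2017).
12. E. Roda-Salichs, J. Kołodyński, and J. Calsamiglia, arXiv:2612.37266.
13. M. Tsang, H. M. Wiseman, and C. M. Caves, Phys. Rev. Lett. **106**, 090401 (2011).
14. H. Miao, R. X. Adhikari, Y. Ma, B. Pang, and Y. Chen, Phys. Rev. Lett. **119**, 050801 (2017).
15. W. Górecki, R. Demkowicz-Dobrzański, H. M. Wiseman, and D. W. Berry, Phys. Rev. Lett. **124**, 030501 (2020); W. Górecki, arXiv:2304.14370.
16. D. W. Berry, M. Tsang, M. J. W. Hall, and H. M. Wiseman, Phys. Rev. X **5**, 031018 (2015).
17. A. Chu, M. Koppenhöfer, and A. A. Clerk, arXiv:2612.16230.
18. A. Thüring, R. Schnabel, H. Lück, and K. Danzmann, arXiv:0707.0413.
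19. A. Belovs and D. Yolcu, arXiv:2301.02003.
20. M. J. W. Hall and H. M. Wiseman, New J. Phys. **14**, 033040 (2012).
21. I. Białynicki-Birula and J. Mycielski, Commun. Math. Phys. **44**, 129 (1975).
22. J. E. Avron, I. W. Herbst, and B. Simon, Commun. Math. Phys. **79**, 529 (1981).
23. E. Arthurs and J. L. Kelly, Bell Syst. Tech. J. **44**, 725 (1965).
24. M. Tsang and C. M. Caves, Phys. Rev. X **2**, 031016 (2012).
25. H. J. Kimble, Y. Levin, A. B. Matsko, K. S. Thorne, and S. P. Vyatchanin, Phys. Rev. D **65**, 022002 (2001).
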